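\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DontPrintSemicolon

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathtt{loc}}
\newcommand{\indeg}{\mathtt{in}}
\newcommand{\cost}{\mathtt{cost}}

\title{Sandpile Prediction on Trees in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textit{sandpile prediction} problem asks for the terminal configuration of the \textit{Abelian sandpile} model on a given graph.

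On trees with $n$ vertices, we solve it deterministically in $O(n)$ time. This is optimal, and it improves the $O(n\log n)$ bound of [Chang--Chen--Munro--Peng--Shi--Zheng '23]. The bound holds for any number of sinks and any number of chips that fits in a machine word. The earlier algorithm allowed three sinks. We show that the firing numbers are the marginal costs of a flow problem with quadratic edge costs, and we solve that problem by prune and search.

On graphs with $m$ edges that have at most $k$ independent cycles once the sinks are deleted, our running time is $2^k(k+1)^{O(1)}m$. This is linear for every fixed $k$. In particular, the time on pseudotrees drops from $O(n\log^2 n)$ to $O(n)$.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Bak, Tang and Wiesenfeld \cite{BTW87} introduced the sandpile model as an example of \textit{self-organized criticality}. Dhar \cite{Dha90} developed it on arbitrary graphs, where it is also known as the chip-firing game \cite{BLS91}. Each vertex holds some chips. A vertex with at least as many chips as neighbors may \textit{fire}, which passes one chip along each incident edge. Some vertices may be declared \textit{sinks}. These never fire, and they discard the chips they receive.

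The order of the firings affects neither whether the process stops, nor the configuration in which it stops, nor how often each vertex fires \cite{BLS91}. One may therefore hope to find the outcome without running the process.

\begin{problem}[Sandpile Prediction]
Given a connected graph $G$, a possibly empty set $M$ of sinks and a configuration $\sigma$ of chips, decide whether the instance $(G,\sigma,M)$ terminates. If it does, output its terminal configuration.
\end{problem}

Simulation can take cubic time even on a tree. Ramachandran and Schild \cite{RS17} gave the first near-linear algorithm for trees, with running time $O(n\log^5 n)$. Chang, Chen, Munro, Peng, Shi and Zheng \cite{CCM23} lowered this to $O(n\log n)$, which is the best bound we know of. They reached linear time when the tree is a path.

\subsection{Results}

We write $n$, $m$ and $N$ for the numbers of vertices, edges and chips. All our algorithms are deterministic, and they also output the number of firings of each vertex.

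\subsubsection{Sandpile Prediction on Trees}

Our main result settles the complexity of the problem on trees.

\begin{theorem}[Sandpile Prediction on Trees]\label{thm:tree}
Let $G$ be a tree, and let the sink set $M$ and the configuration $\sigma$ be arbitrary. Sandpile prediction for $(G,\sigma,M)$ can be solved in $O(n)$ time and $O(n)$ memory.
\end{theorem}

The bound is optimal because the input and the output have $\Theta(n)$ entries. With sinks, the previous bound was $O(n\log n+\log N\log n)$, and it required $|M|\le 3$ \cite{CCM23}.

The algorithm of \cite{CCM23} describes each subtree by a sorted list of breakpoints and merges these lists, which costs a logarithmic factor. We never build the lists. We first show that the firing number of a vertex is, up to a factor of two, the marginal cost of one more unit of supply in a \textit{placement problem} (Section~\ref{sec:trees}). In this problem, supplies are routed to priced slots of capacity one along edges with quadratic costs.

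If all edges are free, the placement problem asks for a prescribed number of cheapest slots. We solve the general case by a recursion modeled on linear-time selection (Section~\ref{sec:place}). The difficulty is that the relative merit of two slots on a path depends on the flow that passes them. We show that a path with $B$ slots has at most $B^3$ optimal slot sets over all boundary conditions. About a quarter of its slots can therefore imitate the whole path.

\subsubsection{Sandpile Prediction on Graphs with Cycles}

The \textit{cyclomatic number} of a connected graph is the number of edges outside a spanning tree.

\begin{theorem}[Sandpile Prediction with Few Cycles]\label{thm:cycles}
Suppose that every component of $G-M$ has cyclomatic number at most $k$. Sandpile prediction for $(G,\sigma,M)$ can be solved in $2^k(k+1)^{O(1)}m$ time. In particular, it takes $O(n)$ time on pseudotrees, that is, on connected graphs with at most one cycle.
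\end{theorem}

Cycles through sinks are not counted in $k$. We can also combine the theorem with the vertex removal scheme of \cite{CCM23}.

\begin{corollary}[Reduction by Vertex Removal]\label{cor:removal}
Suppose that we are given a set $P$ of non-sink vertices such that every component of $G-M-P$ has cyclomatic number at most $k$. For fixed $k$ and $|P|$, sandpile prediction can be solved in $O(m\log^{|P|}(n+N))$ time.
\end{corollary}

Table~\ref{tab:results} compares these bounds with the earlier ones. Our results have two limitations. The constant in Theorem~\ref{thm:tree} is far too large for practical use. The dependence on $k$ is exponential, so we obtain no improvement on arbitrary graphs.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}\hline
\textbf{Graph Class} & \textbf{Bound in \cite{CCM23}} & \textbf{New Bound} & \textbf{Statement}\\\hline
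trees & $O(n\log n)$ & $O(n)$ & Theorem~\ref{thm:tree}\\\hline
trees with sinks & $O(n\log n+\log N\log n)$, $|M|\le3$ & $O(n)$ & Theorem~\ref{thm:tree}\\\hline
pseudotrees & $O(n\log^2 n)$ & $O(n)$ & Theorem~\ref{thm:cycles}\\\hline
$G-P$ a forest, no sinks & $O(n\log^{|P|+1}n)$ & $O(n\log^{|P|}n)$ & Corollary~\ref{cor:removal}\\\hline
\end{tabular}
\caption{Running times. In the last row $|P|$ is fixed, and the earlier bound needs each tree of $G-P$ to be adjacent to at most three vertices of $P$.}
\label{tab:results}
\end{table}

\subsection{Related Work}

\paragraph{Simulation and Prediction}
Tardos \cite{Tar88} showed that a terminating instance without sinks has $O(n^4)$ firings. Holroyd et al.\ \cite{HLM08} bounded the number of chip moves in the presence of a sink in terms of effective resistance. Before the work on trees, Moore and Nilsson \cite{MN99} solved paths in $O(n\log n)$ time. The idea of starting from an approximation to the firing numbers, which we use in Section~\ref{sec:chips}, appears in \cite{BS13,FL13}.

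\paragraph{Energy and Orientations}
Baker and Shokrieh \cite{BS13} characterized reduced divisors as the minimizers of a quadratic energy subject to sign constraints on the configuration. The link between chip-firing and orientations goes back to \cite{BLS91}. An, Baker, Kuperberg and Shokrieh \cite{ABKS14} identified break divisors with root-connected orientations, and Backman \cite{Bac17} computed them by maximum flows. Our Lemma~\ref{lem:orient} belongs to this circle of ideas. It completes the missing chips of a terminal configuration to such an orientation while keeping track of the vertices that never fire.

\paragraph{Quadratic Flows and Prune and Search}
Tamir \cite{Tam93} gave strongly polynomial algorithms for quadratic flows on series-parallel networks, which include our placement problem on trees. Hochbaum and Hong \cite{HH95} solved continuous quadratic allocation under tree constraints in $O(n\log n)$ time. We know of no earlier linear-time algorithm for the placement problem. Our recursion has the shape of the selection algorithm of Blum et al.\ \cite{BFP73}. Our samples are $\varepsilon$-approximations in the sense of \cite{VC71}, which Chazelle and Matou\v{s}ek \cite{CM96} used for deterministic prune and search. Lemma~\ref{lem:compare} is an instance of the exchange property of M-convex functions \cite{Mur03}.

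\section{Preliminaries}\label{sec:prelim}

The graph $G$ is simple and connected, with $n\ge2$. We use a word RAM with $\Theta(\log(n+N))$-bit words, multiplication and integer division. For $N\le n^{O(1)}$ this is the word size used in \cite{CCM23}. Inequalities between vectors are pointwise, and $x(U)=\sum_{v\in U}x(v)$.

No chip passes through a sink. We may therefore solve each component of $G-M$ separately, together with its edges to $M$. These instances have at most $m$ edges in total. From now on we assume that $H=G-M$ is connected and that no edge joins two sinks. Let $V$ be the vertex set of $H$, and let $k$ be its cyclomatic number.

An edge between $V$ and $M$ is a \textit{sink edge}. For $v\in V$, let $d(v)$ be the degree of $v$ in $G$, and let $t(v)$ be the number of sink edges at $v$. Define the matrix $L$ by
\[
(Lx)(v)=d(v)x(v)-\sum_{u\in V,\ u\sim v}x(u)\qquad(v\in V).
\]
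Then $L\one=t$ and $d(V)+t(V)=2m$. Firing each $v$ exactly $x(v)$ times turns $\sigma$ into $\sigma-Lx$. If the instance terminates, we write $\bc(v)$ for the \textit{firing number} of $v$ and $\tau=\sigma-L\bc$ for the terminal configuration.

Call $x\in\N^V$ \textit{stabilizing} if $\sigma-Lx\le d-\one$.

\begin{lemma}[Least Action Principle \cite{FLP10}]\label{lem:least}
The instance terminates if and only if a stabilizing vector exists. In that case $\bc$ is the least stabilizing vector.
\end{lemma}

If $M\neq\varnothing$, the instance always terminates, $L$ is positive definite, and every entry of $L^{-1}$ lies in $[0,n]$. Indeed, an entry of $L^{-1}$ is a voltage between $0$ and an effective resistance to $M$ (see \cite{BS13}). Hence $\bc\le L^{-1}\sigma\le nN\one$.

If $M=\varnothing$ and the instance terminates, then some vertex never fires, since otherwise $\bc-\one$ would be stabilizing. Treating this vertex as a sink again gives $\bc\le nN\one$.

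\subsection{Placements and Potentials}

In the next definition loops and parallel edges are allowed. Connectivity, paths, cycles and degrees ignore the directions of the edges.

\begin{definition}[Placement]\label{def:place}
A \textit{placement instance} consists of the following data.
\begin{itemize}
\item A connected directed graph with an integer \textit{supply} $s(v)$ at each vertex.
\item A set $Z$ of \textit{slots}. Slot $z$ sits at a vertex $\loc(z)$ and has an integer \textit{price} $w(z)$.
\item A cost function $\gamma_e(x)=a_ex^2+b_ex$ for each edge $e$, with integers $a_e\ge0$ and $b_e$.
\end{itemize}
We require that the total supply lies in $[0,|Z|]$ and that every cycle has an edge with $a_e>0$.

A \textit{placement} $(S,f)$ is a set $S\subseteq Z$ of \textit{filled} slots together with an integer flow $f_e$, of either sign, on each edge. At every vertex $v$, the net outflow plus the number of filled slots at $v$ must equal $s(v)$. The cost of the placement is $w(S)+\sum_e\gamma_e(f_e)$.
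\end{definition}

An optimal placement always exists (Lemma~\ref{lem:numbers}). We use two standard facts about flows.

\begin{theorem}[Convex Cost Flows {\cite[Chapters 9 and 14]{AMO93}, \cite{Min86}}]\label{thm:flow}
Consider a network with integer supplies in which each arc $e$ carries an integer from a possibly unbounded interval $J_e$, at a convex cost $\gamma_e$.
\begin{enumerate}
\item A feasible flow $f$ has minimum cost if and only if there is a real function $y$ on the vertices such that, for every arc $e=(u,v)$, the value $f_e$ minimizes $\gamma_e(x)-(y(u)-y(v))x$ over $J_e$.
\item If the supplies, flow bounds and costs are integers of absolute value at most $U$, a minimum-cost flow can be found in time polynomial in $\log U$ and the size of the network.
\end{enumerate}
\end{theorem}

A placement instance is such a network. Add a \textit{ground} vertex that absorbs the total supply, and turn each slot $z$ into an arc from $\loc(z)$ to the ground with capacity one and cost $w(z)$. Normalize $y$ to be zero at the ground. The condition in part 1 then reads as follows.

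\begin{definition}[Potential]
A function $y$ is a \textit{potential} of $(S,f)$ if
\begin{gather}
|y(u)-y(v)-2a_ef_e-b_e|\le a_e\quad\text{for every edge } e=(u,v),\label{eq:edge}\\
w(z)\le y(\loc(z))\ \text{ for } z\in S,\qquad w(z)\ge y(\loc(z))\ \text{ for } z\notin S.\label{eq:slot}
\end{gather}
\end{definition}

So a placement is optimal if and only if it has a potential. Moreover, all optimal placements have the same potentials. To see this, write the cost of a placement as
\[
\sum_v y(v)s(v)+\sum_{z\in S}\bigl(w(z)-y(\loc(z))\bigr)+\sum_{e=(u,v)}\bigl(\gamma_e(f_e)-(y(u)-y(v))f_e\bigr).
\]
The function $y$ is a potential exactly when each slot and each edge minimizes its own term. If one optimal placement does this, then all of them do. We may therefore speak of the potentials of the instance.

\section{Sandpile Prediction on Trees}\label{sec:trees}

The algorithm first reduces the number of chips to $O(m)$. It then builds a placement instance of size $O(m)$ whose greatest potential is $2\bc$. We prove the lemmas of this section for every $k$, since the proofs are the same. For trees, $k=0$ and the set $X$ below is empty.

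\subsection{Reducing the Number of Chips}\label{sec:chips}

If $M=\varnothing$ and $N\ge2m$, then some vertex can always fire, and we report that the instance does not terminate. For $M\neq\varnothing$ we use Gaussian elimination. The following lemma is proved in Appendix~\ref{sec:omitted}.

\begin{lemma}\label{lem:solve}
Let $M\neq\varnothing$, and let $b$ be an integer vector with entries of absolute value $(n+N)^{O(1)}$. An integer vector $x$ with $L^{-1}b-2\cdot\one\le x\le L^{-1}b$ can be computed in $O(m+k^3)$ time.
\end{lemma}

\begin{lemma}[Chip Reduction]\label{lem:chips}
Let $M\neq\varnothing$. In $O(m+k^3)$ time we can compute integer vectors $\bc_0$ and $\bar\bc$ with the following properties.
\begin{enumerate}
\item The vector $\sigma'=\sigma-L\bc_0$ is nonnegative and has at most $4m$ chips.
\item The firing vector of $\sigma'$ is $\bc-\bc_0$, so $\sigma'$ and $\sigma$ have the same terminal configuration.
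\item We have $\bc-\bc_0\le\bar\bc$ and $\sum_v t(v)\bar\bc(v)\le6m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=L^{-1}(\sigma-2d)$. Compute an integer vector $x$ with $\ell-2\cdot\one\le x\le\ell$, and put $\bc_0=\max(x,0)$. Since $L\one=t$, we have $t^{\top}L^{-1}b=b(V)$ for every $b$.

If $\bc_0(v)=0$, then $\sigma'(v)\ge\sigma(v)\ge0$. Otherwise $\bc_0(v)\le\ell(v)$, while $\bc_0\ge\ell-2\cdot\one$ everywhere. In that case $(L\bc_0)(v)\le(L\ell)(v)+2d(v)=\sigma(v)$. Hence $\sigma'\ge0$. Its number of chips is
\[
N-t^{\top}\bc_0\le N-t^{\top}\ell+2t(V)=2d(V)+2t(V)=4m.
\]

We have $\bc=L^{-1}(\sigma-\tau)\ge\ell$ and $\bc\ge0$, so $\bc\ge\bc_0$. Thus $\bc-\bc_0$ stabilizes $\sigma'$. If $x'$ also stabilizes $\sigma'$, then $\bc_0+x'$ stabilizes $\sigma$, so $x'\ge\bc-\bc_0$. Lemma~\ref{lem:least} gives the second property.

Finally, use Lemma~\ref{lem:solve} to find $\bar\bc$ with $L^{-1}\sigma'\le\bar\bc\le L^{-1}\sigma'+2\cdot\one$. It bounds the firing vector of $\sigma'$, and $t^{\top}\bar\bc\le4m+2t(V)\le6m$.
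\end{proof}

We now replace $\sigma$ by $\sigma'$, and we add $\bc_0$ back to the firing numbers at the end. So we may assume that $N\le4m$ and, if there are sinks, that $\bc\le\bar\bc$.

\subsection{Firing Numbers as Potentials}

Fix a spanning tree $T$ of $H$, and call the other $k$ edges of $H$ \textit{extra}. Give each edge of $H$ an arbitrary \textit{reference direction}. Let $\rho(v)$ be the number of edges of $H$ with reference head $v$. For a set $X$ of extra edges, let $\rho_X(v)$ be the number of edges of $X$ with reference head $v$.

We first encode a terminal configuration by an orientation. Write $h=d-\one-\tau\ge0$ for the number of chips that each vertex could still take without being able to fire.

\begin{lemma}[Terminal Orientation]\label{lem:orient}
If the instance terminates, there are a set $X$ of extra edges, an orientation $O$ of $G$ and an integer vector $\lambda$ with $0\le\lambda\le d$, such that the following hold for all $v\in V$.
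\begin{enumerate}
\item[(a)] The in-degree of $v$ in $O$ is $\indeg(v)=h(v)+1+\rho_X(v)-\lambda(v)$.
\item[(b)] If $\bc(v)>0$, then $\lambda(v)=0$. If $\bc(v)=0$, then no sink edge is directed into $v$.
\item[(c)] There is a directed path in $H$ to $v$ from a vertex $r$ that has $\lambda(r)>0$ or is the head of a sink edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a terminating firing sequence, and let $v$ be a vertex that fires. Call a neighbor of $v$ \textit{earlier} if it never fires, or if its last firing precedes the last firing of $v$. In particular, sinks are earlier. Every other neighbor sends $v$ a chip after $v$ has fired for the last time. So $v$ has at least $d(v)-\tau(v)=h(v)+1$ earlier neighbors.

\textit{Reserve} for $v$ exactly $h(v)$ of its edges to earlier neighbors, and direct them into $v$. No edge is reserved twice. Every vertex that fires keeps an unreserved edge to an earlier neighbor.

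Let $C$ be a component of the graph obtained from $H$ by deleting the reserved edges. By following unreserved edges to earlier neighbors, we see that $C$ contains a vertex that never fires or an endpoint of an unreserved sink edge. If $C$ contains a vertex that never fires, choose one as its root. Otherwise choose an unreserved sink edge at $C$, direct it into $C$, and make its head the root. Direct all other unreserved sink edges into their sinks.

The edges of $T$ in $C$ form a forest. Extend it to a spanning tree of $C$, and direct this tree away from the root. All edges that are still undirected are extra. Let $X$ be the set of these edges, and give them their reference directions.

A vertex that fires now has in-degree $h(v)+1+\rho_X(v)$, and we set $\lambda(v)=0$. A vertex that never fires has in-degree $\rho_X(v)$ if it is a root and $1+\rho_X(v)$ otherwise. We set $\lambda(v)=h(v)+1$ in the first case and $\lambda(v)=h(v)$ in the second. Since $\tau\ge0$, we have $\lambda\le d$. Properties (a) and (b) hold by construction, and (c) holds with $r$ the root of the component of $v$.
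\end{proof}

\begin{definition}[The Instance $I_X$]
The graph of $I_X$ is $H$ with its reference directions, and each edge has cost $x^2+x$. Vertex $v$ has supply $s_X(v)=\sigma(v)+\rho(v)-\rho_X(v)\ge0$ and carries $d(v)$ slots of price $0$. For each sink edge at $v$, it also carries $\bar\bc(v)$ slots with prices $2,4,\dots,2\bar\bc(v)$.
\end{definition}

There are at most $8m$ slots. For these costs, condition \eqref{eq:edge} becomes
\begin{equation}\label{eq:unit}
2f_e\le y(u)-y(v)\le2f_e+2 .
\end{equation}

\begin{lemma}[Firing Numbers as Potentials]\label{lem:potential}
If the instance terminates, there is a set $X$ of extra edges such that $s_X(V)$ is less than the number of slots and $2\bc$ is the greatest potential of $I_X$.
\end{lemma}

\begin{proof}
Take $X$, $O$ and $\lambda$ from Lemma~\ref{lem:orient}. Put $\bc=0$ on the sinks, and let the reference direction of a sink edge point into its sink. For each edge $e$ of $G$ with reference direction $(u,v)$, define
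\[
f_e=\begin{cases}\bc(u)-\bc(v)&\text{if $O$ directs $e$ from $u$ to $v$,}\\ \bc(u)-\bc(v)-1&\text{otherwise.}\end{cases}
\]
For a sink edge $e$ at $u$, property (b) gives $0\le f_e\le\bar\bc(u)$, and we fill the $f_e$ cheapest slots belonging to $e$. At each $v\in V$ we also fill $d(v)-\lambda(v)$ slots of price $0$.

\textit{This is a placement.} The net outflow of $f$ at $v$, sink edges included, is $(L\bc)(v)-\indeg(v)+\rho(v)$. By (a), the number of filled slots of price $0$ at $v$ is $\tau(v)+\indeg(v)-\rho_X(v)$. The sum of these two quantities is $s_X(v)$.

\textit{The vector $2\bc$ is a potential.} Condition \eqref{eq:unit} is immediate. Slots of price $0$ are empty only where $\bc=0$. For a sink edge $e$ at $u$, the filled slots have price at most $2f_e\le2\bc(u)$, and the empty slots have price at least $2f_e+2\ge2\bc(u)$. So the placement is optimal.

\textit{It is the greatest potential.} Let $y$ be any potential, and put $\xi=y-2\bc$. Consider an edge of $H$ with reference direction $(u,v)$. If $O$ directs it from $u$ to $v$, the left inequality in \eqref{eq:unit} gives $\xi(v)\le\xi(u)$. Otherwise the right inequality gives $\xi(u)\le\xi(v)$. So $\xi$ does not increase along directed paths in $H$.

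Now let $r$ be as in (c). If $\lambda(r)>0$, then $r$ has an empty slot of price $0=2\bc(r)$. If $r$ is the head of a sink edge, then the slot of price $2\bc(r)$ belonging to that edge is empty. In both cases $\xi(r)\le0$ by \eqref{eq:slot}, and therefore $\xi\le0$ everywhere. Since some slot is empty, $s_X(V)$ is less than the number of slots.
\end{proof}

\subsection{Overall Analysis}

Two computations remain: finding an optimal placement, and finding the greatest potential. The first is carried out in Section~\ref{sec:place}.

\begin{theorem}[Placement Theorem]\label{thm:place}
Consider a placement instance with $\nu$ vertices, edges and slots in total, whose graph has cyclomatic number $k$ and whose data have absolute value $\nu^{O(1)}$. An optimal placement can be computed in $(k+1)^{O(1)}\nu$ time. For fixed $k$ the memory used is $O(\nu)$.
\end{theorem}

\begin{lemma}\label{lem:greatest}
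Given an optimal placement of $I_X$ with an empty slot, the greatest potential can be computed in $O((k+1)m)$ time.
\end{lemma}

\begin{proof}
Consider the difference constraints \eqref{eq:unit} together with the upper bounds on $y$ in \eqref{eq:slot}. A potential satisfies them, so they contain no negative cycle. Their greatest solution is given by shortest-path distances, which are finite because $H$ is connected and some slot is empty. This solution dominates every potential. It therefore satisfies the lower bounds in \eqref{eq:slot} as well, and it is the greatest potential.

To compute it, initialize $y(v)$ to the lowest price of an empty slot at $v$, or to $\infty$ if there is none. Root $T$ arbitrarily. In one round, relax the edges of $T$ from the leaves up, then from the root down, and then relax the extra edges in both directions. A simple path consists of at most $k+1$ paths in $T$ joined by extra edges. Hence $k+1$ rounds suffice.
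\end{proof}

\begin{algorithm}[ht]
\lIf{$s_X(V)$ is at least the number of slots of $I_X$}{\Return $\bot$}
compute an optimal placement of $I_X$ by Theorem~\ref{thm:place}\;
$y\leftarrow$ the greatest potential of $I_X$, by Lemma~\ref{lem:greatest}\;
\lIf{$y/2$ is a stabilizing vector}{\Return $y/2$}
\Return $\bot$\;
\caption{\textsc{Candidate}($X$)}\label{alg:candidate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Every component of $G-M$ is a tree, so $k=0$. In each component we reduce the number of chips as in Section~\ref{sec:chips} and call \textsc{Candidate}($\varnothing$) (Algorithm~\ref{alg:candidate}). If the instance terminates, the call returns $\bc$ by Lemma~\ref{lem:potential}, and we output $\sigma-L\bc$. Otherwise no stabilizing vector exists, and the call returns $\bot$. Each step takes time and memory linear in the number of edges incident to the component. The total is $O(n)$.
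\end{proof}

\section{Sandpile Prediction on Graphs with Cycles}\label{sec:cycles}

\subsection{Enumerating the Extra Edges}

When $k>0$ we do not know the set $X$ of Lemma~\ref{lem:potential}. The least action principle lets us recognize the right answer among all candidates.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
In each component, reduce the number of chips and call \textsc{Candidate}($X$) for every set $X$ of extra edges. Every vector that is returned is stabilizing. If the instance does not terminate, all calls therefore return $\bot$. If it terminates, one call returns $\bc$ by Lemma~\ref{lem:potential}, and every returned vector dominates $\bc$ by Lemma~\ref{lem:least}. So $\bc$ is the returned vector of smallest sum. There are at most $2^k$ calls per component, and the time bound follows from Lemma~\ref{lem:chips}, Theorem~\ref{thm:place} and Lemma~\ref{lem:greatest}.
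\end{proof}

\subsection{Reduction by Vertex Removal}

The binary search below is due to \cite{CCM23}. We repeat the short argument, with sinks allowed in the original instance.

\begin{proof}[Proof of Corollary~\ref{cor:removal}]
We use induction on $|P|$, starting from Theorem~\ref{thm:cycles}. Pick $r\in P$. For an integer $x\in[0,nN]$, make $r$ a sink and add $x$ chips to each of its non-sink neighbors. Let $\bc_x$ be the firing vector of this instance, extended by $\bc_x(r)=x$. By Lemma~\ref{lem:least}, $\bc_x$ is the least nonnegative integer vector that has value $x$ at $r$ and satisfies the stabilizing inequalities at all other non-sink vertices.

If $\bc_x$ is stabilizing, then the original instance terminates and $x\ge\bc(r)$. Conversely, suppose that it terminates and $x\ge\bc(r)$. The vector $\bc+(x-\bc(r))\one$ is stabilizing, because $L\one\ge0$. It dominates $\bc_x$ and agrees with it at $r$. Hence $\bc_x$ satisfies the inequality at $r$ too, and it is stabilizing.

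Since $\bc(r)\le nN$, a binary search either finds $x=\bc(r)$, for which $\bc_x=\bc$, or shows that the instance does not terminate. It solves $O(\log(n+N))$ instances with a smaller set $P$, each with at most $(n^2+1)N$ chips.
\end{proof}

\section{Optimal Placement in Linear Time}\label{sec:place}

This section proves Theorem~\ref{thm:place}. Here $V$ is the vertex set of the placement instance, and $q=|Z|$ is its number of slots.

\subsection{Overview}

We cut the graph into short paths and keep about a quarter of the slots on each. We solve this sample recursively, with slightly reduced supplies. Its solution identifies at least $0.45q$ slots that must be filled. We fill them and recurse on the rest. We begin with three preparations.

\paragraph{Breaking Ties}
Call an instance \textit{generic} if some positive integer $Q$ divides all $a_e$ and $b_e$, and the prices are pairwise distinct modulo $Q$. To make the input generic, multiply all costs and prices by $Q=q^2+1$ and add $i$ to the price of the $i$-th slot. The additions sum to less than $Q$, so an optimal placement of the new instance is optimal for the old one. We do this once. Every later instance is generic for the same $Q$.

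\paragraph{Complementation}
Negate all prices and all $b_e$, and replace each $s(v)$ by the number of slots at $v$ minus $s(v)$. Then $(S,f)\mapsto(Z\setminus S,-f)$ is a bijection between the placements of the two instances, and it changes the cost by a constant. The total supply becomes $q-s(V)$. So we can always arrange that $s(V)\ge q/2$.

\paragraph{Comparison}
More supply fills more slots, in the following sense.

\begin{lemma}[Comparison]\label{lem:compare}
Let $(S,f)$ and $(S',f')$ be optimal placements of two generic instances that differ only in their supplies $s$ and $s'$. If $s'\le s$, then $S'\subseteq S$. In particular, the optimal slot set of a generic instance is unique.
\end{lemma}

\begin{proof}
Suppose that $z'\in S'\setminus S$. Let $U$ be the set of vertices reachable from $\loc(z')$ by traversing edges with $f_e>f'_e$ forwards and edges with $f_e<f'_e$ backwards. The net outflow of $f$ from $U$ is at most that of $f'$, and $s(U)\ge s'(U)$. So $S$ has at least as many slots in $U$ as $S'$ has. Hence some $z\in S\setminus S'$ lies in $U$.

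Let $\pi$ be the unit flow along a simple path of the above kind from $\loc(z')$ to $\loc(z)$. Then $(S-z+z',f-\pi)$ is a placement for $s$, and $(S'-z'+z,f'+\pi)$ is a placement for $s'$. By convexity of the edge costs, the two changes in cost have a nonpositive sum. By optimality neither is negative, so both are zero. But the first change is congruent to $w(z')-w(z)\not\equiv0$ modulo $Q$, a contradiction.
\end{proof}

We fix constants
\[
B,\qquad \Delta=\bigl\lceil7\sqrt{B\ln B}\,\bigr\rceil,\qquad K=\Delta+6,\qquad\text{such that}\quad B\ge200(4K+6).
\]
For example, $B=10^9$ works. Factors that depend only on $B$ are absorbed in the $O$-notation.

\subsection{Cutting the Graph into Segments}

\begin{definition}[Segments]
An instance is \textit{segmented} if some vertices are designated as \textit{terminals}, terminals carry no slots, and the edges are partitioned into \textit{segments}. A segment is a directed path $v_0,v_1,\dots,v_{j+1}$ with $0\le j\le B$ whose ends are terminals, possibly equal. Each $v_i$ with $1\le i\le j$ is a non-terminal of degree two, with supply zero and exactly one slot $z_i$.
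\end{definition}

\begin{lemma}\label{lem:segment}
In linear time, a generic instance can be turned into a generic segmented instance with the same slot set, total supply and cyclomatic number, and with at most $5(q/B+k+1)$ segments. An optimal placement of the new instance yields one of the old instance in linear time.
\end{lemma}

\begin{proof}
We may reverse any edge, which negates $f_e$ and $b_e$. Call an edge \textit{free} if $a_e=b_e=0$.

\textit{Step 1: fold light leaves.} Suppose that a leaf $v$ with edge $e=(u,v)$ carries fewer than $B$ slots. Sort them by price as $z_1,z_2,\dots$. If $i$ of them are filled, then $f_e=i-s(v)$, and an optimal placement fills the first $i$. Add $\gamma_e(i-s(v))-\gamma_e(i-1-s(v))$ to the price of each $z_i$. Then move the slots and the supply of $v$ to $u$, and delete $v$.

The added amounts are multiples of $Q$ and do not decrease with $i$. So an optimal placement still fills an initial run of $z_1,z_2,\dots$, and for such placements the cost has changed by a constant. A fold takes $O(1)$ time. We repeat until every leaf has at least $B$ slots.

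\textit{Step 2: choose terminals.} Make every vertex of degree other than two a terminal. If there is no such vertex, choose one arbitrary terminal. There are at most $q/B$ leaves. Since $\sum_v(\deg(v)-2)=2k-2$, the number of terminals is $J\le2q/B+2k+1$. The edges form $J-1+k$ paths between terminals, which we call chains.

If a terminal carries slots, attach to it a new pendant path of two free edges. Move the slots to the middle vertex, and make the far end a terminal. There are now at most $2J-1+k\le4q/B+5k+1$ chains.

\textit{Step 3: normalize the chains.} Direct each chain consistently, and push the supplies of its non-terminals forward to its last vertex. Pushing a supply $x$ across $e$ replaces $f_e$ by $f_e-x$ and $b_e$ by $b_e+2a_ex$. Suppress each non-terminal without slots, adding the cost functions of its two edges. Replace each non-terminal with several slots by a path of free edges with one slot per vertex.

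Finally, cut each chain after every $B$ slots. To cut, subdivide an edge by a new terminal of supply zero, and let one half keep the cost while the other half is free. This creates at most $q/B$ additional segments.

Every operation preserves genericity and the requirements of Definition~\ref{def:place}. We recover a placement of the old instance by undoing the operations in reverse order.
\end{proof}

\subsection{Sampling a Segment}

Consider one segment on its own, with its two ends treated as distinct. For $0\le i\le j$, write $a_i,b_i,\gamma_i,f_i$ for the data of the edge $(v_i,v_{i+1})$. We identify the slot $z_i$ with its index $i$.

For integers $\alpha,\beta$ with $0\le\alpha-\beta\le j$, let $D(\alpha,\beta)$ be the optimal slot set when $v_0$ has supply $\alpha$ and $v_{j+1}$ has supply $-\beta$. Equivalently, it is the optimal set subject to $f_0=\alpha$ and $f_j=\beta$. We call these sets the \textit{profiles} of the segment. The empty set and the set of all slots are profiles. By Lemma~\ref{lem:compare},
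\begin{equation}\label{eq:nested}
D(\alpha',\beta')\subseteq D(\alpha,\beta)\qquad\text{whenever }\alpha'\le\alpha\text{ and }\beta'\ge\beta .
\end{equation}

\begin{lemma}\label{lem:profiles}
A segment has at most $B^3$ profiles, and they can be listed in $O(1)$ time.
\end{lemma}

\begin{proof}
With inflow $\alpha$, the cost of a set $D$ is $\cost_\alpha(D)=w(D)+\sum_{i=0}^j\gamma_i(\alpha-|D\cap[1,i]|)$. Hence
\begin{equation}\label{eq:slope}
\cost_{\alpha+1}(D)-\cost_\alpha(D)=\kappa_\alpha-2\sum_{i\in D}(a_i+\dots+a_j),
\end{equation}
where $\kappa_\alpha$ does not depend on $D$.

Fix a size $\delta<j$, and let $D=D(\alpha,\alpha-\delta)$ and $D'=D(\alpha+1,\alpha+1-\delta)$. By \eqref{eq:nested}, both are subsets of $D(\alpha+1,\alpha-\delta)$, which has $\delta+1$ elements. So if $D'\neq D$, then $D'=D-i+i'$ for some $i\ne i'$. Uniqueness gives $\cost_\alpha(D)<\cost_\alpha(D')$ and $\cost_{\alpha+1}(D')<\cost_{\alpha+1}(D)$. By \eqref{eq:slope}, this forces $a_{i'}+\dots+a_j>a_i+\dots+a_j$, and so $i'<i$.

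Thus, as $\alpha$ grows, every change of the profile of size $\delta$ lowers the sum of its indices. This sum takes at most $\delta(j-\delta)+1\le B^2/4+1$ values. In total there are at most $(B+1)(B^2/4+1)\le B^3$ profiles.

A set $D$ is a profile if and only if some integer $\alpha$ satisfies $\cost_\alpha(D)\le\cost_\alpha(D')$ for all $D'$ of the same size. These inequalities are linear in $\alpha$. We can therefore test all sets $D$ with $2^{O(B)}$ arithmetic operations.
\end{proof}

\begin{lemma}[Sampling]\label{lem:sample}
In $O(1)$ time we can find a subset $R$ of the slots of a segment such that
\begin{equation}\label{eq:disc}
\Bigl|\,4\,|R\cap D\cap Y|-|D\cap Y|\,\Bigr|\le\Delta
\end{equation}
for every profile $D$ and every interval $Y$ of indices.
\end{lemma}

\begin{proof}
Put each slot in $R$ independently with probability $1/4$. By Hoeffding's inequality, a given pair $(D,Y)$ violates \eqref{eq:disc} with probability at most $2\exp(-\Delta^2/(8B))<B^{-5}$. There are at most $B^5$ pairs, so a valid set exists. We find one by trying all subsets.
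\end{proof}

\subsection{Pruning with the Sample}

Let $I$ be a generic segmented instance with $p$ segments. Assume that $s(V)\ge q/2$, $q>B(k+1)$ and $p\le5(q/B+k+1)$. Then $p\le10q/B$, and so
\begin{equation}\label{eq:small}
(4K+6)\,p\le q/20 .
\end{equation}
From now on, $R$ is the union of the samples of all segments.

\begin{definition}[Sample Instance]
The instance $\tilde I$ has the same graph as $I$, and it keeps only the slots in $R$, with their prices. Edge $e$ has cost $\gamma_e(4x)/4=4a_ex^2+b_ex$. A terminal $v$ has supply $\tilde s(v)=\lfloor(s(v)-K\deg(v))/4\rfloor$, and all other supplies are zero.
\end{definition}

One unit in $\tilde I$ stands for four units in $I$. The degrees of the terminals are positive and sum to $2p$. Therefore
\begin{equation}\label{eq:supply}
s(V)-(2K+6)p\le4\tilde s(V)\le s(V)-2Kp .
\end{equation}
Applying \eqref{eq:disc} to the full profile of each segment gives $q-\Delta p\le4|R|\le q+\Delta p$. Together with \eqref{eq:small} and \eqref{eq:supply}, this shows that
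\[
0\le\tilde s(V)\le|R|\le0.3q .
\]
So $\tilde I$ is a valid generic instance.

Take an optimal placement of $\tilde I$. Let $\tilde S$ be its slot set, and let $\tilde f$ be \textit{four times} its flow. Let $\tilde y$ be a potential of $\tilde I$, which we need only for the analysis. Condition \eqref{eq:edge} for $\tilde I$ says that
\begin{equation}\label{eq:coarse}
|\tilde y(u)-\tilde y(v)-2a_e\tilde f_e-b_e|\le4a_e\qquad\text{for every edge } e=(u,v).
\end{equation}

The next lemma says that a segment and its sample carry almost the same flow at their ends when they have the same potentials there.

\begin{lemma}[Imitation]\label{lem:imitate}
For each segment of $I$ there are a set $D$ of its slots, integer flows with $f_i=f_0-|D\cap[1,i]|$, and values $y(v_0),\dots,y(v_{j+1})$ with the following properties.
\begin{enumerate}
\item[(i)] Conditions \eqref{eq:edge} and \eqref{eq:slot} hold for $(D,f)$ and $y$ on all edges and slots of the segment.
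\item[(ii)] $y(v_0)=\tilde y(v_0)$ and $y(v_{j+1})=\tilde y(v_{j+1})$.
\item[(iii)] $|f_0-\tilde f_0|\le K$ and $|f_j-\tilde f_j|\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) implies that $D=D(f_0,f_j)$ is a profile, so \eqref{eq:disc} applies to it. Put $g_i=f_i-\tilde f_i$. Then
\begin{equation}\label{eq:g}
g_i=g_0-|D\cap[1,i]|+4\,|\tilde S\cap[1,i]| .
\end{equation}

\textit{Case 1: all $a_i$ are zero.} Take $y=\tilde y$, $f_0=\tilde f_0$ and $D=\{i:w(z_i)<\tilde y(v_i)\}$. Properties (i) and (ii) hold. By \eqref{eq:coarse}, the values $\tilde y(v_i)$ differ by multiples of $Q$. So at most one slot has $w(z_i)=\tilde y(v_i)$, and on this segment $\tilde S$ and $D\cap R$ differ in at most one slot. By \eqref{eq:disc} and \eqref{eq:g}, we get $|g_j|\le\Delta+4$.

\textit{Case 2: some $a_i$ is positive.} Choose $D$ and $f_0$ to minimize
\[
w(D)+\sum_{i=0}^j\gamma_i(f_i)-\tilde y(v_0)f_0+\tilde y(v_{j+1})f_j .
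\]
The minimum exists because $\sum_ia_i>0$. This is a minimum-cost circulation problem with two additional unbounded arcs of linear cost, one from the ground to $v_0$ and one from $v_{j+1}$ to the ground. Theorem~\ref{thm:flow} gives $y$ satisfying (i), and the conditions on the two additional arcs are exactly (ii).

Put $\eta_i=y(v_i)-\tilde y(v_i)$, so that $\eta_0=\eta_{j+1}=0$. Subtracting \eqref{eq:coarse} from \eqref{eq:edge} gives $|\eta_i-\eta_{i+1}-2a_ig_i|\le5a_i$. Hence
\begin{equation}\label{eq:drop}
g_i\ge3\ \Longrightarrow\ \eta_{i+1}\le\eta_i-a_i,\qquad\qquad g_i\le-3\ \Longrightarrow\ \eta_{i+1}\ge\eta_i+a_i .
\end{equation}

Suppose that $g_0\ge\Delta+7$. We show by induction that $g_i\ge3$ for all $i$. Assume this for $g_0,\dots,g_{i-1}$. Then \eqref{eq:drop} gives $\eta_l\le-(a_0+\dots+a_{l-1})$ for all $l\le i$.

Consider a slot $l\le i$ in $(D\cap R)\setminus\tilde S$. By \eqref{eq:slot} for the two instances, $\tilde y(v_l)\le w(z_l)\le y(v_l)$, and so $\eta_l\ge0$. This forces $a_0=\dots=a_{l-1}=0$ and $\eta_l=0$. It follows that
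\[
w(z_l)=y(v_l)=y(v_0)-(b_0+\dots+b_{l-1}).
\]
Two such slots would have congruent prices modulo $Q$, so there is at most one. By \eqref{eq:disc},
\[
4\,|\tilde S\cap[1,i]|\ge4\,|R\cap D\cap[1,i]|-4\ge|D\cap[1,i]|-\Delta-4 .
\]
Now \eqref{eq:g} gives $g_i\ge3$, which completes the induction. But then \eqref{eq:drop} yields $\eta_{j+1}\le-\sum_ia_i<0$, a contradiction.

The case $g_0\le-\Delta-7$ is symmetric. There $\eta_l\ge a_0+\dots+a_{l-1}$, at most one slot $l\le i$ lies in $\tilde S\setminus D$, and $4|\tilde S\cap[1,i]|\le|D\cap[1,i]|+\Delta+4$. This gives $g_i\le-3$ for all $i$, and hence the contradiction $\eta_{j+1}>0$.

We conclude that $|g_0|\le K$. The same argument on the reversed segment, with intervals $[i,j]$ in \eqref{eq:disc}, gives $|g_j|\le K$.
\end{proof}

We can now name slots that must be filled. Let $F$ be the union of the profiles
\begin{equation}\label{eq:F}
D(\tilde f_0-K,\ \tilde f_j+K)
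\end{equation}
over all segments with $\tilde f_0-\tilde f_j\ge2K$. These profiles are defined, because (iii) gives $\tilde f_0-\tilde f_j-2K\le f_0-f_j\le j$. Each is computed from $\tilde f$ in $O(1)$ time by trying all subsets.

\begin{lemma}[Pruning]\label{lem:prune}
The set $F$ is contained in the optimal slot set of $I$, and $|F|\ge0.45q$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:imitate} to every segment, and let $S^*$ be the union of the sets $D$. By (ii), the functions $y$ agree at the terminals, so they combine into one function on $V$. Let $s^*(v)$ be the net outflow of the combined flow $f$ at a terminal $v$, and let $s^*=0$ elsewhere. Then $(S^*,f)$ is a placement for the supplies $s^*$. By (i) it has the potential $y$, so it is optimal for these supplies.

The net outflow of $\tilde f$ at a terminal $v$ is $4\tilde s(v)$. By (iii),
\[
s^*(v)\le4\tilde s(v)+K\deg(v)\le s(v).
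\]
Lemma~\ref{lem:compare} shows that $S^*$ is contained in the optimal slot set of $I$. By (iii) and \eqref{eq:nested}, the profile \eqref{eq:F} of a segment is contained in $D(f_0,f_j)=D$. Hence $F\subseteq S^*$.

Each segment contributes at least $\tilde f_0-\tilde f_j-2K$ slots to $F$. The differences $\tilde f_0-\tilde f_j$ sum to $4|\tilde S|=4\tilde s(V)$. By \eqref{eq:supply} and \eqref{eq:small},
\[
|F|\ge4\tilde s(V)-2Kp\ge s(V)-(4K+6)p\ge q/2-q/20 .\qedhere
\]
\end{proof}

\subsection{Overall Analysis}

\begin{algorithm}[ht]
\lIf{$s(V)<q/2$}{replace $I$ by its complement}\label{line:comp}
make $I$ segmented, by Lemma~\ref{lem:segment}\;\label{line:seg}
\eIf{$q\le B(k+1)$}{
  $(S,f)\leftarrow$ an optimal placement of $I$, by Theorem~\ref{thm:flow}\;
}{
  sample every segment and build $\tilde I$\;
  call \textsc{Place}($\tilde I$), and compute $F$ from the resulting flow by \eqref{eq:F}\;
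  $I'\leftarrow I$ without the slots in $F$, each deletion lowering the supply of its vertex by one\;
  $(S',f)\leftarrow$ \textsc{Place}($I'$)\;
  $S\leftarrow S'\cup F$\;
}
undo lines \ref{line:seg} and \ref{line:comp} on $(S,f)$, and \Return the result\;
\caption{\textsc{Place}($I$), for a generic instance $I$}\label{alg:place}
\end{algorithm}

The remaining lemma is routine, and it is proved in Appendix~\ref{sec:omitted}.

\begin{lemma}\label{lem:numbers}
Every placement instance has an optimal placement. If its size and data are at most $U\ge2$ in absolute value, then all optimal flows have absolute value $U^{O(1)}$. For an input as in Theorem~\ref{thm:place}, all instances built by Algorithm~\ref{alg:place} have data of absolute value $\nu^{O(1)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:place}]
Make the input generic and run Algorithm~\ref{alg:place}. The placements of $I'$ correspond to the placements of $I$ that fill $F$, and their costs differ by the constant $w(F)$. Correctness therefore follows from Lemmas~\ref{lem:segment} and~\ref{lem:prune} by induction on $q$. By Lemma~\ref{lem:numbers}, every number fits in $O(1)$ words.

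Call an invocation \textit{large} if $q>B(k+1)$. Its segmented instance has size $O(q)$. Its two recursive calls have at most $0.3q$ and $0.55q$ slots. We charge lines \ref{line:comp} and \ref{line:seg} of every recursive call, and their undoing, to its parent. Each large invocation is then charged $O(q)$ time. The total number of slots shrinks by a factor of $0.85$ from one level of the recursion to the next. So the charges, together with the initial transformations, sum to $O(\nu)$.

It remains to count the base cases. Since $0.3^{0.9}+0.55^{0.9}<0.93$, the sum of $q^{0.9}$ over a level also shrinks geometrically. Hence there are $O(\nu^{0.9})$ large invocations, and so $O(\nu^{0.9})$ base cases. The segmented instance of a base case has size $O(k+1)$. By Theorem~\ref{thm:flow} and Lemma~\ref{lem:numbers}, it is solved in $((k+1)\log\nu)^{O(1)}$ time. The total time is
\[
O(\nu)+\nu^{0.9}\bigl((k+1)\log\nu\bigr)^{O(1)}\le(k+1)^{O(1)}\nu .
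\]

Each active large invocation stores data linear in the size of its input, and these sizes are bounded by a geometric sequence along the call stack. For fixed $k$ the memory is therefore $O(\nu)$.
\end{proof}

\appendix
\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
We use symmetric Gaussian elimination. Store the off-diagonal entries on the edges of a multigraph, initially $H$, where parallel edges represent a sum. While some vertex has at most two incident edges, eliminate it in $O(1)$ time. This either deletes the vertex or replaces it by one edge between its two neighbors, so the cyclomatic number does not grow. A connected multigraph with minimum degree three and cyclomatic number at most $k$ has at most $2k-2$ vertices. We eliminate the remaining vertices by dense elimination. Including back substitution, this takes $O(m+k^3)$ operations.

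Let $1/\varepsilon=20n^6(1+\|b\|_1)$. We round each update of a matrix entry, each update of the right-hand side and each entry of the solution to a multiple of $\varepsilon$, keeping the matrix symmetric. An entry is not used as a factor or pivot until its last update has been made. Its rounding errors can therefore be attributed to the input.

Thus, at every stage, the current matrix is an exact Schur complement of $L+\Xi$, for some symmetric matrix $\Xi$ with entries of absolute value at most $n\varepsilon$. Likewise, the right-hand side is obtained exactly from a vector within $n\varepsilon$ of $b$ in each entry. The eigenvalues of $L$ lie in $[n^{-2},2n]$, and $\|\Xi\|_2\le n^2\varepsilon$. So the eigenvalues of $L+\Xi$ and of its Schur complements lie in $[n^{-2}/2,3n]$. All pivots are positive, and all matrix entries have absolute value at most $3n$. The right-hand sides are bounded by $n^{O(1)}(1+\|b\|_1)$, so every number fits in $O(1)$ words.

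Let $A$ be the current matrix when vertex $i$ is eliminated. Rounding the $i$-th solution entry leaves an error of at most $A_{ii}\varepsilon$ in row $i$ of the triangular system. The elimination multipliers are $A_{ui}/A_{ii}$, so this contributes at most $|A_{ui}|\varepsilon\le3n\varepsilon$ to row $u$ of the original system. The computed solution $\hat x$ therefore satisfies $(L+\Xi)\hat x=b+\zeta$ with $\|\zeta\|_\infty\le4n^2\varepsilon$. Consequently
\[
\|\hat x-L^{-1}b\|_2=\bigl\|(L+\Xi)^{-1}(\zeta-\Xi L^{-1}b)\bigr\|_2\le2n^2\bigl(4n^3\varepsilon+n^4\varepsilon\|b\|_1\bigr)\le\tfrac12 .
\]
We return $x=\lfloor\hat x-\frac12\one\rfloor$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:numbers}]
Fill any $s(V)$ slots and route the supplies along a spanning tree. This gives a placement of cost $U^{O(1)}$.

Now take any placement, and let $\phi$ be the largest value of $|f_e|$ over the edges with $a_e>0$, or $0$ if there are none. The other edges form a forest. Flow conservation therefore bounds their flows by $U^{O(1)}(\phi+1)$. So the cost of the placement is at least $\phi^2-U^{O(1)}(\phi+1)$. Hence an optimal placement exists, and every optimal flow has absolute value $U^{O(1)}$.

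For the last claim, put $A=\sum_ea_e$, $\Sigma=\sum_v|s(v)|$, $\Gamma=\sum_e|b_e|$ and $W=\max_z|w(z)|$. They are all $\nu^{O(1)}$ after the input has been made generic. From one call of Algorithm~\ref{alg:place} to either of its recursive calls, they change as follows.
\begin{itemize}
\item $A$ grows by a factor of at most $4$, and $\Sigma$ grows by $O(\nu)$.
\item $\Gamma$ grows by $O(A(\Sigma+\nu))$, since supply is pushed across each edge at most once.
\item $W$ grows by at most $\Gamma+O(A(\Sigma+\nu))$, since a slot is folded across each edge at most once.
\end{itemize}
The recursion has depth $O(\log\nu)$, so all four quantities remain $\nu^{O(1)}$.
\end{proof}

\end{document}
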